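\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\SP}{{\sf SP}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\sL}{\mathfrak L_s^3}

\title{Free Group Rings, Lie Elements and Derived Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mikhailov and Passi described three subgroups determined by ideals in a
free group ring in terms of derived functors of the Schur multiplier. A
short proof of their theorem is given. Both sides of each isomorphism are
computed from their definitions as the same quotient of a group of Lie
elements.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=F/R$, where $F$ is a free group, and let ${\bf f}$ and ${\bf r}$ be
the ideals of $\Z[F]$ generated by $F-1$ and $R-1$. For many ideals
$\mathfrak a$ built from these, the subgroup $F\cap(1+\mathfrak a)$ is
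larger than the product of commutator subgroups that it visibly contains,
and the excess is measured by a derived functor in the sense of Dold and
Puppe \cite{DP}. Examples involving $G_{ab}$ were found by Hartl, Mikhailov
and Passi \cite{HMP} and by Mikhailov and Passi \cite{MP1}. The latter
authors then showed (\cite{MP2}, Theorem 4.2; see also the survey \cite{M})
that the Schur multiplier $H_2(G)$ occurs as well. With $S=[R,F]$ and
${\bf s}=(S-1)\Z[F]$, they obtained natural isomorphisms
\begin{align*}
&\frac{F\cap(1+{\bf rfr}+{\bf sr})}{\gamma_2(S)\gamma_3(R)}
 \cong L_1\SP^2(H_2(G))\cong
 \frac{F\cap(1+{\bf rfr}+{\bf r}^2{\bf f})}{\gamma_2(S)\gamma_3(R)},\\
&\frac{F\cap(1+{\bf s}^2{\bf r}+{\bf r}^2{\bf fr})}{\gamma_3(S)\gamma_4(R)}
 \cong L_2\sL(H_2(G)).
\end{align*}

The proof in \cite{MP2} represents the derived functors by Koszul-type
complexes. For $\SP^2$ this rests on a theorem of K\"ock \cite{K}; for
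$\sL$ it rests on a four-term complex, which is used there without proof.
The terms of these complexes are related to the group ring by a tensor
product formula for quotients of ideals \cite{IM} and by the known values
of $F\cap(1+\mathfrak a)$ for $\mathfrak a={\bf fr}$, ${\bf r}^2{\bf f}$ and
${\bf fr}+{\bf rf}$. Finally, a cross-effect formula is invoked to pass from
$R/S$ to $H_2(G)$.

The proof given here needs none of these results. We keep from
\cite{MP1,MP2} the idea of comparing the two sides inside a Lie power of a
free abelian group. On the group ring side, one coefficient map handles all
three ideals. On the other side, we read the derived functor directly off
its defining complex. This complex is a mapping cone (compare \cite{K},
Lemma 2.2), so only one kernel and one vanishing statement are needed, and
no smaller model has to be constructed. The passage to $H_2(G)$ comes from
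the fact that a homogeneous Lie element, read backwards, changes at most in
sign.

Section 2 fixes notation and lists the classical facts that are assumed.
The derived functors are computed in Section 3, and the three isomorphisms
are proved together in Section 4, as Theorem \ref{main}. General references
are \cite{Gu} for free group rings and \cite{BM,DP} for derived functors.

\section{Preliminaries}

Commutators are left-normed, with $[x,y]=x^{-1}y^{-1}xy$. The lower central
series of a group $H$ is written $\gamma_n(H)$, and $H'=\gamma_2(H)$.
Throughout, $n$ is $2$ or $3$.

Let $Q$ be a free abelian group. Tensor products of subgroups of $Q$ are
regarded as subgroups of $Q^{\otimes n}$, and tensors are written as words.
The group $\Lie^n(Q)\subseteq Q^{\otimes n}$ of Lie elements is spanned,
for $n=2$ and $n=3$ respectively, by
$$[a,b]=ab-ba,\qquad [a,b,c]=abc-bac-cab+cba.$$
Reversal of words acts on $\Lie^n(Q)$ as $\pm1$. Hence, for a subgroup $U$
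of $Q$, we may define
\begin{equation}\label{K}
K_n(Q,U):=\Lie^n(Q)\cap\bigl(Q\otimes U^{\otimes(n-1)}\bigr)
 =\Lie^n(Q)\cap\bigl(U^{\otimes(n-1)}\otimes Q\bigr).
\end{equation}

Let $R$ be a normal subgroup of a free group $F$. Choose a basis $X$ of the
free group $R$, let $\Delta$ be the augmentation ideal of $\Z[R]$, and write
$\bar r$ for the class of $r\in R$ in $R_{ab}$. Besides Hopf's formula
$H_2(F/R)=(R\cap F')/[R,F]$, we assume two classical facts.

\begin{enumerate}
\item[(A)] The ideal ${\bf r}=\Delta\Z[F]=\Z[F]\Delta$ is free on
$\{x-1\mid x\in X\}$, both as a left and as a right $\Z[F]$-module
(\cite{Gr}, p.~32).
\item[(B)] (Magnus \cite{Ma}, Witt \cite{W}.) One has
$R\cap(1+\Delta^n)=\gamma_n(R)$. The rule
$(r_1-1)\cdots(r_n-1)\mapsto\bar r_1\cdots\bar r_n$ identifies
$\Delta^n/\Delta^{n+1}$ with $R_{ab}^{\otimes n}$, and $w\mapsto w-1$ then
induces an isomorphism $\gamma_n(R)/\gamma_{n+1}(R)\cong\Lie^n(R_{ab})$
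which takes $[r_1,\dots,r_n]$ to $[\bar r_1,\dots,\bar r_n]$.
\end{enumerate}

\section{Derived functors}

Put $T_2=\SP^2$, the symmetric square, and $T_3=\sL$. As in \cite{MP2},
$\sL(A)$ is the quotient of $A^{\otimes3}$ by the relators
\begin{equation}\label{rel}
abc-bac,\qquad abc+cab+bca,
\end{equation}
and $\{a,b,c\}$ denotes the class of $abc$. The relation $\{a,a,a\}=0$ is
not imposed.

\begin{theorem}\label{der}
For every subgroup $U$ of a free abelian group $Q$ there is an isomorphism
$$L_{n-1}T_n(Q/U)\cong K_n(Q,U)/\Lie^n(U),$$
natural in the pair $(Q,U)$.
\end{theorem}

\noindent{\it Proof.}
By definition, $L_*T_n(Q/U)$ is the homology of the normalized complex $N$
of $T_n(P)$, where $P$ is the simplicial group with
$$P_k=Q\oplus U\oplus\dots\oplus U\qquad
 (\text{summands indexed }0,1,\dots,k).$$
For $i<k$ the face $d_i$ adds together the summands $i$ and $i+1$. The face
$d_k$ deletes the last summand, and the degeneracies insert a zero at a
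positive index. We write $a_i$ for an element $a$ placed in summand $i$.

The relations defining $T_n$ are multilinear, so $T_n(P_k)$ is graded by
the number of times each index occurs. Let $B_k(Q,U)$ be the part in which
all of $0,1,\dots,k$ occur. These groups form a complex $B(Q,U)$ with
differential $\partial=\sum_{i<k}(-1)^id_i$. The degenerate elements of
$T_n(P_k)$ are spanned by the parts which omit some positive index.
Therefore
$$N_k=B_k(Q,U)\oplus B_{k-1}(U,U),$$
where the second term is the part with exactly the indices $1,\dots,k$,
each lowered by one. The face $d_k$ kills both terms. On the second term,
$d_0$ is the map to $B_{k-1}(Q,U)$ induced by $U\subseteq Q$, and the other
faces contribute $-\partial$. Thus $N$ is the mapping cone of
$B(U,U)\to B(Q,U)$, and we have an exact sequence
$$H_{n-1}B(U,U)\to H_{n-1}B(Q,U)\to L_{n-1}T_n(Q/U)\to H_{n-2}B(U,U).$$
As $K_n(U,U)=\Lie^n(U)$, it is enough to show that, naturally in $(Q,U)$,
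\begin{equation}\label{goal}
H_{n-1}B(Q,U)\cong K_n(Q,U),\qquad H_{n-2}B(U,U)=0.
\end{equation}

\subsection{The quadratic functor}
For $n=2$ the complex $B(Q,U)$ is the multiplication map
$Q\otimes U\to\SP^2(Q)$. Its kernel is $K_2(Q,U)$, because
$\SP^2(Q)=Q^{\otimes2}/\Lie^2(Q)$, and it is onto when $Q=U$. This is
\eqref{goal}.

\subsection{The cubic functor}
For $n=3$ we have $B_k=0$ when $k>2$. In the part of $\sL(V\oplus W)$ of
degree one in $V$, the relations \eqref{rel} are equivalent to
\begin{equation}\label{elim}
\{w,v,w'\}=\{v,w,w'\},\qquad \{w,w',v\}=-\{v,w,w'\}-\{v,w',w\}.
\end{equation}
These merely eliminate the brackets which do not begin with $v$, so this
part is a copy of $V\otimes W\otimes W$. For $x=abc$ put
$x_{ijk}=\{a_i,b_j,c_k\}$, and extend linearly. The elements of $B_2(Q,U)$
and $B_1(Q,U)$ then have the unique forms
$$x_{012}+y_{021}\quad\text{and}\quad x_{011}+z_{100},\qquad
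 x,y\in Q\otimes U\otimes U,\quad z\in U\otimes Q\otimes Q.$$
The differential is
\begin{equation}\label{diff}
\partial(x_{012}+y_{021})=x_{001}+y_{010}-(x+y)_{011},
\end{equation}
and by \eqref{elim} the terms $x_{001}$ and $y_{010}$ are of the form
$z_{100}$. So a $2$-cycle must have $x+y=0$. For such chains \eqref{elim}
gives
\begin{equation}\label{delta}
\partial(x_{021}-x_{012})=(\delta x)_{100},\qquad\text{where}\quad
\delta(abc):=bac+cab+cba.
\end{equation}
Hence $H_2B(Q,U)\cong\ker\delta\cap(Q\otimes U\otimes U)$. We shall use the
identity
\begin{equation}\label{id}
\delta(abc-bac)=bac-abc=\delta(cab-cba).
\end{equation}

For the first half of \eqref{goal} we check that the kernel of $\delta$ on
$Q^{\otimes3}$ is $\Lie^3(Q)$. (This is an integral case of Friedrichs'
criterion for Lie elements; see \cite{R}, Chapter 1.) By \eqref{id},
$\delta[a,b,c]=0$. Conversely, let $\delta t=0$. We may assume that $t$ is
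homogeneous in each element of a fixed basis of $Q$. Since
$\delta(eee)=3eee$, we may also assume that some basis element $e$ occurs
exactly once in each word of $t$. Subtracting Lie elements $[e,b,c]$
removes the words which begin with $e$, and leaves
$$t=\sum_{b,c\ne e}(p_{bc}\,bec+q_{bc}\,bce).$$
The coefficients of $ceb$ and $cbe$ in $\delta t$ are $p_{bc}$ and
$p_{bc}+q_{bc}$. Thus what is left is zero.

For the second half, take a $1$-cycle of $B(U,U)$. By \eqref{diff} it is
homologous to some $z_{100}$. Since $\partial z_{100}$ is the class of $z$
in $\sL(U)$, the tensor $z$ is a linear combination of relators
\eqref{rel}. Relators of the first kind lie in $\delta(U^{\otimes3})$ by
\eqref{id}. So do those of the second kind, because
$$abc+cab+bca=\delta(abc)+(abc-bac)+(bca-cba).$$
Hence $z_{100}$ is a boundary, by \eqref{delta}. This proves \eqref{goal}
and the theorem. \hfill$\Box$

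\section{Identification theorem}

\begin{theorem}[Mikhailov--Passi]\label{main}
Suppose that $G=F/R$ with $F$ free, and put $S=[R,F]$. Then, naturally in
the pair $(F,R)$,
\begin{align}
&\frac{F\cap(1+{\bf rfr}+{\bf sr})}{\gamma_2(S)\gamma_3(R)}
 \cong L_1\SP^2(H_2(G)),\label{m1}\\
&\frac{F\cap(1+{\bf rfr}+{\bf r}^2{\bf f})}{\gamma_2(S)\gamma_3(R)}
 \cong L_1\SP^2(H_2(G)),\label{m2}\\
&\frac{F\cap(1+{\bf s}^2{\bf r}+{\bf r}^2{\bf fr})}{\gamma_3(S)\gamma_4(R)}
 \cong L_2\sL(H_2(G)).\label{m3}
\end{align}
\end{theorem}

\begin{proof}
Put $Q=R_{ab}$ and $U=S/R'$. Let $\mathfrak a$ be one of the three ideals,
with $n=2$ in \eqref{m1} and \eqref{m2}, and $n=3$ in \eqref{m3}. In each
case ${\bf r}^{n-1}{\bf fr}\subseteq\mathfrak a\subseteq{\bf r}^n$.

\smallskip\noindent{\it The coefficient map.}
As in Fox's free differential calculus, (A) shows that each element of
${\bf r}^n$ is uniquely a finite sum
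$$\sum_{x_1,\dots,x_n\in X}(x_1-1)\cdots(x_{n-1}-1)\,c_{x_1\dots x_n}\,(x_n-1),
 \qquad c_{x_1\dots x_n}\in\Z[F],$$
and that it lies in ${\bf r}^{n-1}{\bf fr}$ exactly when all the
coefficients lie in ${\bf f}$. Send this element to
$\sum\varepsilon(c_{x_1\dots x_n})\,\bar x_1\cdots\bar x_n$, where
$\varepsilon$ is the augmentation. We obtain a homomorphism
$\mu:{\bf r}^n\to Q^{\otimes n}$ with kernel ${\bf r}^{n-1}{\bf fr}$. For
all $r_i\in R$ and $g\in F$,
\begin{equation}\label{mu}
\mu\bigl((r_1-1)\cdots(r_{n-1}-1)\,g\,(r_n-1)\bigr)=\bar r_1\cdots\bar r_n.
\end{equation}
Indeed, modulo $\ker\mu$ we may replace $g$ by $1$, and modulo
$\Delta^{n+1}\subseteq\ker\mu$ the product is then additive in each $r_i$.
The products in \eqref{mu} span ${\bf r}^n$, so $\mu$ does not depend on
$X$.

Those products with $r_1,\dots,r_{n-1}\in S$ span ${\bf s}^{n-1}{\bf r}$.
Hence $\mu(\mathfrak a)=U^{\otimes(n-1)}\otimes Q$ in cases \eqref{m1} and
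\eqref{m3}. The ideal ${\bf r}^2{\bf f}$ is spanned by the elements
$$(a-1)(b-1)(g-1)=(a-1)g(g^{-1}bg-1)-(a-1)(b-1),$$
with $a,b\in R$ and $g\in F$, and $\mu$ takes such an element to
$\bar a\otimes\overline{[b,g]}$. Hence $\mu(\mathfrak a)=Q\otimes U$ in case
\eqref{m2}. By \eqref{K}, in all three cases
$$\Lie^n(Q)\cap\mu(\mathfrak a)=K_n(Q,U).$$

\smallskip\noindent{\it The subgroup.}
If $w\in F$ and $w-1\in{\bf r}^n$, then $w\in R$. Moreover ${\bf r}^n$ is
the direct sum of the groups $\Delta^nt$, with $t$ running over a
transversal of $R$ in $F$. So $w-1\in\Delta^n$, and $w\in\gamma_n(R)$ by
(B). On $\gamma_n(R)$, the map $w\mapsto\mu(w-1)$ is the Magnus--Witt map,
by \eqref{mu}. It has image $\Lie^n(Q)$ and kernel $\gamma_{n+1}(R)$, and it
takes $\gamma_n(S)$ onto $\Lie^n(U)$. Since $\ker\mu\subseteq\mathfrak a$,
we have $w-1\in\mathfrak a$ if and only if $\mu(w-1)\in\mu(\mathfrak a)$.
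Consequently
\begin{equation}\label{quot}
\frac{F\cap(1+\mathfrak a)}{\gamma_n(S)\gamma_{n+1}(R)}
 \cong\frac{K_n(Q,U)}{\Lie^n(U)}.
\end{equation}

\smallskip\noindent{\it Passage to $H_2(G)$.}
Put $Q_0=(R\cap F')/R'$, so that $Q_0/U=H_2(G)$. The group $Q/Q_0$ embeds
in $F_{ab}$ and is therefore free, so there is a retraction $p:Q\to Q_0$.
Let $t\in K_n(Q,U)$. By the two descriptions in \eqref{K}, applying $p$ in
any one tensor position leaves $t$ unchanged. Hence
$t=p^{\otimes n}(t)\in K_n(Q_0,U)$, which shows that
$$K_n(Q,U)=K_n(Q_0,U).$$
Theorem \ref{der} for the pair $(Q_0,U)$ now identifies the right side of
\eqref{quot} with $L_{n-1}T_n(H_2(G))$. The retraction served only to prove
an equality of subgroups, and the maps in \eqref{quot} and in Theorem
\ref{der} are natural. Hence so are \eqref{m1}--\eqref{m3}.
\end{proof}

The proof also shows that the numerators of \eqref{m1} and \eqref{m2} are
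the same subgroup of $F$. Furthermore, for
$\mathfrak a={\bf s}^{n-1}{\bf r}+{\bf r}^{n-1}{\bf fr}$ the derivation of
\eqref{quot} applies to any normal subgroup $S$ of $F$ contained in $R$,
with $U=SR'/R'$. The quotient is then $L_{n-1}T_n(R/SR')$, which recovers
the second and third isomorphisms of \cite{MP2}, Theorem 4.1.

\end{document}
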